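\documentclass[11pt]{article}
\usepackage{microtype}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\smt}{\mathsf{smt}}
\newcommand{\cube}{\mathsf{cube}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\port}{\mathsf{port}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\NN}{\mathcal{N}}

\title{The exact complexity of rectilinear Steiner trees\\ in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time needed to compute a shortest rectilinear Steiner tree of $n$ points in $\R^d$, for fixed $d$.
Geometric separators solve both this problem and Euclidean TSP in time $2^{O(n^{1-1/d}\log n)}$.
De Berg, Bodlaender, Kisfaludi-Bak and Kolay removed the logarithm for TSP, and left open whether the same can be done for rectilinear Steiner trees.

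We show that for every $d\geq 3$ it cannot.
Assuming the Exponential Time Hypothesis, the problem requires time $2^{\Omega(n^{1-1/d}\log n)}$, even for integer coordinates of $O(\log n)$ bits.
This improves the previous lower bound of $2^{\Omega(n^{1-1/d})}$ and determines the optimal exponent up to a constant factor.

More generally, for every $d\geq 3$ and every rational $\delta\in(1,d]$, we prove that the optimal running time on pointsets of fractal dimension at most $\delta$ in $\R^d$ is $2^{\Theta(n^{1-1/\delta}\log n)}$ under the same hypothesis.
The lower bound rests on a wire that has a constant number of terminals per unit of length and yet carries $\Omega(\log n)$ bits, encoded in one coordinate of its Steiner points.
\end{abstract}

\section{Introduction}

The Rectilinear Steiner Tree problem asks for a shortest network of axis-parallel segments that connects a given set of $n$ \emph{terminals} in $\R^d$.
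It is one of the classical NP-hard problems of computational geometry \cite{GJ77}, and a basic model of wiring in circuit design.

Smith and Wormald \cite{SW98} used geometric separators to solve this problem, as well as Euclidean TSP, in time $n^{O(n^{1-1/d})}$.
Twenty years later, de Berg, Bodlaender, Kisfaludi-Bak and Kolay \cite{BBKK} improved the bound for TSP to $2^{O(n^{1-1/d})}$, which is optimal under the Exponential Time Hypothesis (ETH) \cite{BBKMZ}.
In their concluding remarks they propose Rectilinear Steiner Tree as the next target, and point to the $n^d$ possible locations of Steiner points as the obstacle.
On the other side, the reduction of Kisfaludi-Bak, Nederlof and W\k{e}grzycki \cite{KNW} rules out time $2^{o(n^{1-1/d})}$ under ETH.
This leaves a factor of $\log n$ in the exponent undecided.
In this work we show that, from dimension three on, this factor is necessary.

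\subsection{Fractal dimension}

Our bounds hold for a whole scale of dimensions.
Let $\cube(o,r)=\{x\in\R^d:\|x-o\|_\infty\leq r\}$, and call $r$ the \emph{radius} of this cube.
An \emph{$\eps$-packing} is a set whose points have pairwise $\ell_\infty$-distance at least $\eps$.
We say that $P\subset\R^d$ is \emph{$(\delta,K)$-thin} if, for all $0<\eps\leq r$, every $\eps$-packing contained in $P$ has at most $K(r/\eps)^\delta$ points in any cube of radius $r$.
A family of pointsets has \emph{fractal dimension at most $\delta$} if its members are $(\delta,K)$-thin for a common constant $K$.
This is the notion of Sidiropoulos and Sridhar \cite{SS17}, with the constant made explicit.
Every subset of $\R^d$ is $(d,3^d)$-thin, so a reader who is interested only in arbitrary pointsets may set $\delta=d$ throughout.

\subsection{Why is the logarithm necessary?}

A separator is crossed by $O(n^{1-1/d})$ edges of an optimal solution, and an algorithm has to guess these edges.
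For TSP, their endpoints are terminals near the separator, and $O(1)$ bits per edge suffice on average \cite{BBKK}.
A Steiner point, in contrast, may inherit a coordinate from a terminal that is far away.

We turn this into a way of transmitting information.
Take a path of widely spaced terminals, and displace them alternately by $0$ and by $h$ in a direction orthogonal to the path.
A shortest tree for these points consists of a backbone with one short tooth for each terminal.
The backbone can run at any height in $\{0,\ldots,h\}$ without changing the total length.
We attach optional connections to this \emph{wire}.
A connection at its beginning is free of extra cost if the height is at least a prescribed value, and one at its end is free if the height is at most a prescribed value.
If two chosen connections conflict, then every tree pays for it.

For $h=n^{\Omega(1)}$, a wire carries $\Omega(\log n)$ bits.
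Reading or writing its value takes $h^{O(1)}$ terminals, which is too expensive to do at every cell of a grid.
We therefore arrange $M$ parallel rows of wires as a Bene\v{s} network, in which each row is read only $O(\log M)$ times.
In dimension $d\geq 3$ the wires can pass each other, and the whole network fits on $n=O(M^{d/(d-1)})$ terminals.
It encodes a formula with $\Omega(M\log M)=\Omega(n^{1-1/d}\log n)$ variables.

\subsection{Our results}

\textbf{Lower bounds.}
Our main result is Theorem \ref{thm:main}.
It states that for every $d\geq 3$ there exists $\gamma>0$ such that, assuming ETH, Rectilinear Steiner Tree in $\R^d$ cannot be solved in time $O(n^{\gamma n^{1-1/d}})$.
Hence there is no $2^{O(n^{1-1/d})}$-time algorithm, the bound of Smith and Wormald is optimal, and the problem is strictly harder than Euclidean TSP in the same dimension.
The theorem also gives the lower bound $n^{\Omega(n^{1-1/\delta})}$ for pointsets of fractal dimension at most $\delta$ in $\R^d$, for every rational $\delta\in(1,d]$.
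We make no claim about lower bounds for $d=2$.

\textbf{Exact algorithms.}
For every $d\geq 2$ and $\delta\in(1,d]$, we solve the problem in time $n^{O(n^{1-1/\delta})}$ on pointsets of fractal dimension at most $\delta$ in $\R^d$ (Theorem \ref{thm:alg}).
This was known for $\delta=d$ \cite{SW98} and for $d=2$ \cite{SS17}.
It shows that all of our lower bounds are tight.

\subsection{Related work}

For planar instances, Fomin et al.\ \cite{FLKPS} gave a deterministic $2^{O(\sqrt n\log n)}$-time algorithm.
Alkema and de Berg \cite{AB21} studied narrow planar strips.
They observed that the places where an optimal tree crosses a line can depend on distant terminals, so that the number of crossing patterns is large.
This is the closest precursor of our wires that we know of, but it does not give a lower bound on the running time.
Backbones with alternating teeth appear in Hwang's description of planar full components \cite{Hwang}, and rigid rows of terminals are used by Garey and Johnson \cite{GJ77}.

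Marx and Sidiropoulos \cite{MS14} introduced constraint problems on $d$-dimensional grids whose binary constraints are inequalities, and our threshold formulas are in the same spirit.
Routing a sparse formula through a network with a large alphabet goes back to Marx \cite{Marx10}; Curticapean et al.\ \cite{CDNW} use Bene\v{s} networks for this purpose.
Three-dimensional layouts of networks are a classical topic \cite{LR86}.
Sidiropoulos, Singhal and Sridhar \cite{SSS18} used products of a Cantor set with a segment to obtain nearly tight lower bounds for TSP and Independent Set in fractal dimension, and we place our wires along a set of this type.

\subsection{Notation and definitions}

We treat $d$, $\delta$ and $K$ as constants, and the $O$-notation may depend on them.
We write $\uu_1,\ldots,\uu_d$ for the standard unit vectors.
An edge parallel to $\uu_j$ has \emph{direction} $j$.
A \emph{Steiner tree} for $P$ is a finite tree whose vertices are points of $\R^d$ and include $P$.
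Its length is the sum of the $\ell_1$-lengths of its edges, and $\smt(P)$ is the minimum of this length.

For finite sets $Y_1,\ldots,Y_d\subset\R$, the \emph{grid} on $Y_1\times\cdots\times Y_d$ is the graph that joins consecutive points of this product along every axis-parallel line.
The smallest grid containing $P$ is its \emph{Hanan grid}, and has at most $|P|^d$ vertices.
For $V\subset\Z^d$, we denote by $\Z^d[V]$ the graph on $V$ in which points at $\ell_1$-distance $1$ are adjacent.

\begin{lemma}[Hanan \cite{Hanan}, Snyder \cite{Snyder}]\label{lem:hanan}
Every grid whose vertex set contains $P$ has a subgraph that is a Steiner tree for $P$ of length $\smt(P)$.
\end{lemma}

\subsection{Organization}

Section \ref{sec:sep} contains a separator theorem for optimal Steiner trees, and Section \ref{sec:alg} the resulting algorithm.
The remaining sections prove the lower bound and can be read independently of these two.
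Section \ref{sec:formula} reduces satisfiability to threshold formulas, Section \ref{sec:construction} turns a threshold formula into a pointset, and Section \ref{sec:lower} analyzes the Steiner trees of this pointset.

\section{A separator theorem}\label{sec:sep}

In this section we show that every part of an optimal tree can be split evenly by a cube that cuts few edges.
The cube is chosen as in Har-Peled's separator argument \cite{HP11}, which was adapted to fractal dimension in \cite{SS17}.
To count the cut edges we remove the tree inside the cube and reconnect it, as Rao and Smith \cite{RS98} do for Euclidean Steiner trees.

\begin{lemma}\label{lem:length}
Let $\delta>1$, and let $S$ be a finite $(\delta,K)$-thin set contained in a cube of radius $r$.
Then $\smt(S)=O(r|S|^{1-1/\delta})$.
\end{lemma}

\begin{proof}
Order $S$ by repeatedly picking a point that is farthest, in $\ell_\infty$, from the points picked so far.
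For $j\geq2$, let $\eps_j\leq 2r$ be this distance for the $j$-th point.
The first $j$ points form an $\eps_j$-packing, so $j\leq K(2r/\eps_j)^\delta$.
Joining each point to a nearest predecessor gives a tree of length at most $d\sum_j\eps_j\leq 2dr\sum_{j\leq|S|}(K/j)^{1/\delta}=O(r|S|^{1-1/\delta})$.
\end{proof}

Fix a shortest Steiner tree $T$ for $P$ in the Hanan grid.
A \emph{piece} is a triple $(F,S,B)$, with $F\subseteq E(T)$, $S\subseteq P$ and $\emptyset\neq B\subseteq V(T)$, that satisfies the following conditions.
\begin{itemize}
\item[(P1)] Every vertex incident to both $F$ and $E(T)\setminus F$ is in $B$, and every terminal incident to $F$ is in $S\cup B$.
\item[(P2)] Every point of $S$, and every vertex incident to $F$, is joined to $B$ by a possibly trivial path in $F$.
\end{itemize}
Let $\beta=5^d+1$ and $\rho=1-1/\beta$.

\begin{theorem}\label{thm:sep}
Let $d\geq2$ be an integer, let $\delta\in(1,d]$, and let $P\subset\R^d$ be finite and $(\delta,K)$-thin.
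Let $(F,S,B)$ be a piece with $|S|>\beta$.
Then there exists a cube $C$, centered at a point of $S$, such that $|S\cap C|\leq\rho|S|$, $|S\setminus C|\leq\rho|S|$, and the number of edges of $F$ with exactly one endpoint in $C$ is
\[
O\left(|S|^{1-1/\delta}+|B|^{1-1/d}\right).
\]
\end{theorem}

\begin{proof}
Let $\cube(o,r)$ be a smallest cube that is centered at a point of $S$ and contains at least $|S|/\beta$ points of $S$.
Since $|S|>\beta$ we have $r>0$, and we scale so that $r=1$.
Write $C_t=\cube(o,t)$.
The cube $C_2$ is covered by $5^d$ cubes of side $4/5$.
Each of these is either disjoint from $S$, or contained in a cube of radius $4/5$ centered at a point of $S$, and so has fewer than $|S|/\beta$ points of $S$.
Thus $C_t$ satisfies both balance conditions for every $t\in[1,2]$.

Let $N(t)$ be the number of edges of $F$ with exactly one endpoint in $C_t$.
Let $G(t)=\int_1^tN(s)\,ds$, and let $k=|S|^{1-1/\delta}+|B|^{1-1/d}$.
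Fix $t\in[1,2]$.
Cut each of the $N(t)$ edges at the point where it leaves $C_t$, and delete its inner part.
Delete also all edges of $F$ with both endpoints in $C_t$.
An edge whose endpoints have $\ell_\infty$-distances $r_1\leq r_2$ from $o$ contributes to $G(t)$ only if $r_1\leq t$, and then it contributes at most $\min\{r_2,t\}-r_1$.
Therefore the deleted length is at least $G(t)$.

By (P1), we obtain a connected graph containing $P$ again if we add any tree that connects $(S\cup B)\cap C_t$ and the $N(t)$ cut points.
We apply Lemma \ref{lem:length} to $S\cap C_t$ with exponent $\delta$, and to the other points with exponent $d$, and join the two trees at cost $O(1)$.
Since $T$ is optimal, there is a constant $c_0$ such that
\[
G(t)\leq c_0\left(k+N(t)^{1-1/d}\right)\qquad\text{for all }t\in[1,2].
\]

Suppose that $N(t)>\lambda k$ for all $t\in[1,2]$, where $\lambda\geq4c_0$.
For $t\geq3/2$ we have $G(t)\geq\lambda k/2\geq2c_0k$, and hence $G(t)\leq2c_0N(t)^{1-1/d}$.
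The function $G$ is piecewise linear with derivative $N$.
Thus, at all but finitely many points of $[3/2,2]$, the derivative of $G^{-1/(d-1)}$ is at most $-(2c_0)^{-d/(d-1)}/(d-1)$.
Since $G^{-1/(d-1)}$ stays positive, integration gives $G(3/2)\leq(2d-2)^{d-1}(2c_0)^d$.
This contradicts $G(3/2)\geq\lambda/2$ when $\lambda$ is a large enough constant.
\end{proof}

\section{An exact algorithm}\label{sec:alg}

We now combine Theorem \ref{thm:sep} with dynamic programming.
Given a piece $(F,S,B)$ and a cube $C$, let $F_1$ be the set of edges of $F$ with both endpoints in $C$, and let $F_2=F\setminus F_1$.
Let $A$ be the set of vertices in $C$ that are incident to $F_2$, and let $B'=B\cup A$.

\begin{lemma}\label{lem:split}
Every vertex incident to both $F_1$ and $F_2$ is in $A$.
Moreover, $(F_1,S\cap C,B')$ and $(F_2,S\setminus C,B')$ are pieces.
\end{lemma}

\begin{proof}
A vertex incident to $F_1$ lies in $C$, and a vertex incident to $F_2$ lies in $A$ or outside $C$.
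This gives the first assertion and (P1).
For (P2), follow a path in $F$ to $B$, and stop at its first vertex in $B'$.
The resulting path uses only edges of $F_1$ if it starts in $C$, and only edges of $F_2$ if it starts outside $C$.
\end{proof}

\begin{theorem}\label{thm:alg}
Let $d\geq2$ be a fixed integer, and fix $\delta\in(1,d]$ and $K$.
A shortest Steiner tree for a $(\delta,K)$-thin set $P$ of $n$ points in $\R^d$ can be computed with $n^{O(n^{1-1/\delta})}$ arithmetic operations and comparisons.
\end{theorem}

\begin{proof}
For $S\subseteq P$ with $|S|>\beta$, a \emph{split} of $S$ is a pair $(S\cap C,S\setminus C)$, where $C$ is a cube centered at a point of $S$ and both parts have size at most $\rho|S|$.
There are at most $n^2$ splits of $S$.
Let $\mathcal S$ be the family of sets obtained from $P$ by repeated splitting.
The splitting has depth at most $J=O(\log n)$, so $|\mathcal S|=n^{O(\log n)}$.
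Let $W=\lceil\lambda n^{1-1/\delta}\rceil$ for a large constant $\lambda$.

A \emph{subproblem} is a pair $(S,\Pi)$, where $S\in\mathcal S$ and $\Pi$ is a partition of a nonempty set $B$ of at most $W$ vertices of the Hanan grid.
A set of grid edges \emph{solves} it if it connects each class of $\Pi$ and joins every point of $S$ to $B$.
We process the subproblems by increasing $|S|$, and store at most one solution for each.

If $|S|\leq\beta$, we store a shortest solution.
To find it, we try all partitions of $S\cup B$, and connect each class optimally by the Dreyfus--Wagner algorithm \cite{DW71}, in time $3^{W+\beta}n^{O(1)}$.
If $|S|>\beta$, we try all splits $(S_1,S_2)$, all sets $B'\supseteq B$ of at most $W$ grid vertices, and all pairs of partitions $\Pi_1,\Pi_2$ of $B'$.
For each choice we form the union of the solutions stored for $(S_1,\Pi_1)$ and $(S_2,\Pi_2)$, and we store a shortest union that solves $(S,\Pi)$.
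The output is the solution stored for $(P,\{\{p\}\})$, for an arbitrary $p\in P$.
The total time is $n^{O(W+\log n)}=n^{O(W)}$.

For correctness, start from the piece $(E(T),P,\{p\})$, and split it recursively using Theorem \ref{thm:sep} and Lemma \ref{lem:split} until $|S|\leq\beta$.
In each step, $|A|$ is at most the number of edges with exactly one endpoint in the cube.
By induction on the depth, every resulting piece satisfies
\[
|B|\leq1+O\Big(\sum_{j\geq0}(\rho^jn)^{1-1/\delta}\Big)+O\big(JW^{1-1/d}\big)\leq W.
\]
The last inequality holds for a large enough constant $\lambda$, because $J=O(n^{(1-1/\delta)/d})$.

For each of these pieces $(F,S,B)$, let $\Pi$ be the partition of $B$ by connectivity in $F$.
We claim that the solution stored for $(S,\Pi)$ is no longer than $F$.
If $|S|\leq\beta$, this holds because $F$ is a solution, by (P2).
Otherwise, let $(S_1,\Pi_1)$ and $(S_2,\Pi_2)$ correspond to the two smaller pieces.
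A path in $F$ switches between $F_1$ and $F_2$ only at vertices of $B'$.
Hence any two points of $B'$ that are connected in $F$ are also connected in the union of the two stored solutions.
This union therefore connects each class of $\Pi$, and joins each point of $B'$, and thus each point of $S$, to $B$.
The claim follows by induction, and for the initial piece it shows that the output is optimal.
\end{proof}

\section{Threshold formulas}\label{sec:formula}

In this section we pack a Boolean formula into a network whose arcs carry large integers.
Call a CNF formula \emph{sparse} if every clause has at most three literals and every variable occurs at most three times.
We use ETH in the following form.
It follows from the Sparsification Lemma, after replacing each variable by copies that are tied together by a cycle of implications.

\begin{lemma}[Impagliazzo, Paturi and Zane \cite{IP01,IPZ01}]\label{lem:eth}
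Assuming ETH, there exists $\gamma_0>0$ such that satisfiability of sparse formulas with at most $N$ variables and at most $N$ clauses cannot be decided in time $O(2^{\gamma_0N})$.
\end{lemma}

Let $m\geq1$ and $M=2^m$.
The directed multigraph $\NN_m$ has a \emph{node} $(\omega,i)$ for every \emph{row} $\omega\in\{0,1\}^m$ and every \emph{layer} $i\in\{0,\ldots,2m\}$.
For $1\leq i\leq2m$, let $k(i)=\min\{i,2m+1-i\}$.
There are two parallel arcs from $(\omega,i-1)$ to $(\omega',i)$ whenever $\omega'$ equals $\omega$ or differs from it exactly in bit $k(i)$.
These arcs form \emph{stage} $i$.
Thus $\NN_m$ is the Bene\v{s} network with every arc doubled.
It is connected as an undirected graph, and every node is incident to at most $8$ arcs.

\begin{lemma}[Bene\v{s} \cite{Benes}; see {\cite[Section 3.2]{Leighton}}]\label{lem:benes}
For every permutation $\pi$ of the rows, there are $M$ node-disjoint directed paths in $\NN_m$ that join $(\omega,0)$ to $(\pi(\omega),2m)$ for all $\omega$.
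They can be computed in time $M^{O(1)}$.
\end{lemma}

A \emph{threshold formula} on $\NN_m$ with \emph{range} $h$ has a variable $\xi_e\in\{0,\ldots,h\}$ for every arc $e$, and a set of clauses at every node $\nu$.
A clause at $\nu$ is a disjunction that has at most one literal for each arc $e$ incident to $\nu$.
This literal has the form $\xi_e\geq z$ if $e$ leaves $\nu$, and the form $\xi_e\leq z$ if $e$ enters $\nu$, where $z\in\{0,\ldots,h\}$.
We require every node to have the \emph{trivial clause}, which consists of $\xi_e\geq0$ for all leaving arcs and $\xi_e\leq h$ for all entering arcs.
The formula is satisfiable if some assignment satisfies all of its clauses.

\begin{lemma}\label{lem:threshold}
Let $b\geq1$ be an integer, and let $\Phi$ be a sparse formula with at most $Mb$ variables and at most $Mb$ clauses.
In time $(M2^b)^{O(1)}$ we can construct a threshold formula $\Psi$ on $\NN_m$, with range $h=2^{3b}-1$ and at most $(h+1)^8+1$ clauses at each node, that is satisfiable if and only if $\Phi$ is.
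\end{lemma}

\begin{proof}
Assign the variables of $\Phi$ to the nodes of layer $0$, and its clauses to the nodes of layer $2m$, at most $b$ to each node.
The occurrences of variables in clauses form a bipartite multigraph of maximum degree at most $3b$ between these two layers.
By K\H{o}nig's edge coloring theorem, it is a union of $3b$ matchings.
We extend each matching to a permutation and apply Lemma \ref{lem:benes}.
This gives, for every occurrence, a directed path from the node of its variable to the node of its clause, and every node lies on at most $3b$ of these paths.

Let $V_\nu$ be the set of variables that have a path through $\nu$.
A \emph{state} of $\nu$ is a truth assignment to $V_\nu$ that satisfies all clauses of $\Phi$ assigned to $\nu$.
Then $\Phi$ is satisfiable if and only if we can choose a state for every node so that adjacent nodes agree on their common variables.
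Indeed, agreement propagates the value of each variable along its paths.

Let $e,e'$ be the two arcs from $\nu$ to $\nu'$.
Fix an injective map $\code$ from the truth assignments to $V_\nu\cap V_{\nu'}$ into $\{0,\ldots,h\}$.
For a state $\psi$ of either node, let $f_e(\psi)$ be the code of its restriction to $V_\nu\cap V_{\nu'}$, and let $f_{e'}(\psi)=h-f_e(\psi)$.
Call an assignment $\xi$ \emph{feasible at $\nu$} if $\nu$ has a state $\psi_\nu$ such that $f_e(\psi_\nu)\leq\xi_e$ for all arcs $e$ leaving $\nu$, and $\xi_e\leq f_e(\psi_\nu)$ for all arcs $e$ entering $\nu$.
If $\xi$ is feasible at all nodes, then $f_e(\psi_\nu)\leq f_e(\psi_{\nu'})$ and $f_{e'}(\psi_\nu)\leq f_{e'}(\psi_{\nu'})$, so $\psi_\nu$ and $\psi_{\nu'}$ agree.
Conversely, agreeing states give an assignment that is feasible at all nodes, by setting $\xi_e=f_e(\psi_\nu)$.

It remains to express feasibility by clauses.
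For each infeasible assignment $\zeta$ to the arcs incident to $\nu$, we add at $\nu$ the clause
\[
\bigvee_{e\text{ leaves }\nu}(\xi_e\geq\zeta_e+1)\ \vee\bigvee_{e\text{ enters }\nu}(\xi_e\leq\zeta_e-1),
\]
omitting the literals whose constant is outside $\{0,\ldots,h\}$.
An infeasible assignment violates its own clause.
A feasible assignment violates none of these clauses, because feasibility is preserved when values on leaving arcs increase and values on entering arcs decrease.
Adding the trivial clauses completes the construction.
\end{proof}

\section{From threshold formulas to pointsets}\label{sec:construction}

Let $d\geq3$, let $\delta\in(1,d]$ be rational, and put $\alpha=\delta-1$.
Let $\Psi$ be a threshold formula on $\NN_m$ with range $h\geq1$ and at most $(h+1)^8+1$ clauses at each node.
We first build a set $Q\subset\Z^d$ that has a \emph{wire} for every arc and a \emph{comb} for every clause.
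Every literal corresponds to a gap of one lattice point, called a \emph{link}, between its comb and its wire.
We then scale $Q$ and displace its points slightly, so as to encode the constants in the literals.

\subsection{Wires, combs and links}

We write points as $(x,y)$, where $x$ is the first coordinate and $y$ consists of the coordinates $2,\ldots,d$.
For $1\leq k\leq m$, let $\ell_k=2^{\lfloor k/\alpha\rfloor}$, and let $a_k\in\{2,\ldots,d\}$ satisfy $a_k\equiv k\pmod{d-1}$.
Choose any $c_k\in\{2,\ldots,d\}\setminus\{a_k\}$; this is where we need $d\geq3$.
The \emph{position} of a row is
\[
\pos(\omega)=300\sum_{k=1}^m\omega_k\ell_k\uu_{a_k}.
\]
Since $\alpha\leq d-1$, the numbers $\ell_k$ with a common value of $a_k$ are distinct powers of two.
Hence each bit $\omega_k$ is a binary digit of a coordinate of $\pos(\omega)/300$, and distinct rows have distinct positions.

Let $L=4(h+1)^8$, let $X_0=0$, and let $X_i=X_{i-1}+L+300\ell_{k(i)}+10$.
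The clauses of layer $i$ will lie in the \emph{station} $X_i\leq x\leq X_i+L$.

For an arc $e$ of stage $i$, put $a(e)=a_{k(i)}$ and $c(e)=c_{k(i)}$.
We also give $e$ a \emph{slot} $\sigma(e)\in\{1,\ldots,12\}$.
In an odd stage, two parallel arcs receive the slots $1,2$ if they keep the row, the slots $3,4$ if they change a bit from $0$ to $1$, and the slots $5,6$ otherwise.
In an even stage we add $6$ to these numbers.
The arcs incident to any one node have distinct slots.
For $e$ incident to $\nu=(\omega,i)$, let $\mu(e,\nu)=6$ if $e$ leaves $\nu$, let $\mu(e,\nu)=7$ if $e$ enters $\nu$, and define
\[
\port(e,\nu)=\pos(\omega)+20\sigma(e)\,\uu_{c(e)}+\mu(e,\nu)\,\uu_{a(e)}.
\]

\textbf{Wires.}
Let $e$ be an arc of stage $i$ from $\nu$ to $\nu'$.
Then $\port(e,\nu')-\port(e,\nu)=\Delta\uu_{a(e)}$, where $\Delta\in\{1,1\pm300\ell_{k(i)}\}$.
The wire $W_e$ is the following lattice path from $(X_{i-1},\port(e,\nu))$ to $(X_i+L,\port(e,\nu'))$.
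It takes $L+4$ steps $\uu_1$.
Then it takes, $|\Delta|$ times, a step $\mathrm{sign}(\Delta)\uu_{a(e)}$ followed by a step $\uu_1$.
At this point $x\leq X_i-5$, and all remaining steps are $\uu_1$.
We number the vertices of the wire $w_1,w_2,\ldots$ in this order.

\textbf{Combs and links.}
Number the clauses at $\nu=(\omega,i)$ starting from $0$.
The comb of the $j$-th clause lies in the hyperplane $x=X_i+4j$.
Its \emph{spine} consists of the points $(x,\pos(\omega)+t\uu_g)$, for all integers $0\leq t\leq240$ and $2\leq g\leq d$.
For each literal of the clause, let $e$ be its arc, and let $w=(x,\port(e,\nu))\in W_e$.
The link of the literal is the point $s=w-\uu_{a(e)}$.
The \emph{leg} of the literal consists of the points
\[
q_r=w-(r+1)\uu_{a(e)},\qquad r=1,\ldots,\mu(e,\nu)-2.
\]
The last of these points is adjacent to the spine.
The comb is the union of its spine and its legs; the links are not part of it.

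Let $Q$ be the union of all wires and combs, and let $\tau$ be their total number.

\begin{lemma}\label{lem:geometry}
The following hold, with distances measured in $\ell_1$.
\begin{itemize}
\item[(a)] The components of $\Z^d[Q]$ are the wires and the combs, and each of them is a tree.
\item[(b)] A link lies outside $Q$, and its only neighbors in $Q$ are $w$ and $q_1$. No component other than its wire and its comb is within distance $2$ of it. Distinct links are at distance at least $3$.
\item[(c)] A lattice point outside $Q$ that is not a link is adjacent to at most one component.
\item[(d)] Every wire has an even number of vertices. Links of literals $\xi_e\geq z$ are adjacent to vertices of $W_e$ of odd index, and links of literals $\xi_e\leq z$ to vertices of even index. All of the former vertices precede all of the latter.
\item[(e)] In the graph induced by $Q$ and the links, no edge of direction $c(e)$ is incident to $W_e$, or to the leg or link of a literal on $e$.
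\end{itemize}
\end{lemma}

\begin{proof}
Consider first two wires of the same stage.
If their slots differ, then they lie in hyperplanes orthogonal to their common direction $c(e)$, at levels that are distinct multiples of $20$.
If their slots agree, then they are translates of each other by a vector $(0,y)$ with $\|y\|_1\geq300$.
Any two points $(x',y'),(x'',y'')$ of one wire satisfy $\|y'-y''\|_1\leq|x'-x''|+1$, so the two translates are at distance at least $299$.

For any other pair of wires or combs, two of their points can be within distance $2$ only inside a slab $X_i-2\leq x\leq X_i+L+2$.
All wires are straight in this slab.
Everything in the slab that belongs to the node $(\omega,i)$, or to an arc incident to it, satisfies $y-\pos(\omega)\in[0,240]^{d-1}$.
Hence objects of different nodes are at distance at least $60$.

Now consider a single node.
The wire, the legs and the links of an arc with slot $\sigma$ satisfy $\|y-\pos(\omega)\|_\infty=20\sigma$, so objects of different arcs are at distance at least $20$.
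Different clauses use values of $x$ that are at least $4$ apart.
Every spine is at distance at least $6$ from the wires and at least $5$ from the links.
Finally, for a literal on $e$, the only pair consisting of a point of its leg and a point of $W_e$ within distance $2$ is $q_1,w$.

This gives (b).
It also shows that the pairs $q_1,w$ are the only pairs of points in different wires or combs within distance $2$.
The only common neighbor of such a pair is its link, which gives (c).
A wire is monotone in each coordinate and is therefore an induced path.
A spine is an induced tree, and each leg is a straight path attached to it by one edge of direction $a(e)$.
This gives (a) and (e).

For (d), note that $X_i$, $L$ and all coordinates of all positions are even.
So $(X_i+4j,\port(e,\nu))$ has an even coordinate sum if $e$ leaves $\nu$, and an odd one if $e$ enters $\nu$.
The first vertex of $W_e$ is of the first kind, the last vertex is of the second kind, and the parity alternates along the wire.
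The order of the links follows from the order of the stations.
\end{proof}

The next lemma says that the cheapest way to connect $Q$ is by links alone.
Let $\Lambda=|Q|+\tau-2$.

\begin{lemma}\label{lem:links}
Let $Y\subset\Z^d\setminus Q$ be a finite set such that $\Z^d[Q\cup Y]$ is connected.
Then $|Y|\geq\tau-1$.
If $|Y|=\tau-1$, then $Y$ consists of links, and $\Z^d[Q\cup Y]$ is a tree with $\Lambda$ edges.
\end{lemma}

\begin{proof}
For a component $U$ of $\Z^d[Y]$, let $g(U)$ be the number of wires and combs adjacent to it.
Connectivity implies $\sum_U(g(U)-1)\geq\tau-1$.
If $U$ is a single link, then $g(U)-1=|U|$.

We claim that $g(U)\leq|U|$ in all other cases.
Indeed, in these cases every link $s\in U$ has a neighbor $s'\in U$.
By Lemma \ref{lem:geometry}(b), the points $s'$ are distinct and are not links, and $s$ and $s'$ together are adjacent to only two wires or combs.
Each remaining point of $U$ is adjacent to at most one, by Lemma \ref{lem:geometry}(c).
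This proves the claim.

It follows that $|Y|\geq\tau-1$, with equality only if every $U$ is a single link.
In that case the connected graph $\Z^d[Q\cup Y]$ has $\Lambda+1$ vertices and $(|Q|-\tau)+2(\tau-1)=\Lambda$ edges.
\end{proof}

\subsection{The terminals}

We assign to every $v\in Q$ an \emph{offset} $p(v)\in\{0,\ldots,h\}^d$.
For every arc $e$, the following points receive a multiple of $\uu_{c(e)}$, with the indicated coefficient.
\begin{itemize}
\item The vertex $w_j$ of $W_e$ receives $0$ if $j$ is odd, and $h$ if $j$ is even.
\item The points $q_1,q_2,q_3,q_4$ of the leg of a literal $\xi_e\geq z$ receive $z,h,h,0$.
\item The points $q_1,q_2,q_3,q_4$ of the leg of a literal $\xi_e\leq z$ receive $z,0,0,0$.
\end{itemize}
All other offsets are zero.
Let $R=3h|Q|$.
The set of terminals is
\[
P=\{Rv+p(v):v\in Q\}.
\]

\begin{lemma}\label{lem:size}
We have $M\leq|P|=O\big(M(mL+M^{1/\alpha})\big)$.
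Moreover, $P$ is $(\delta,K)$-thin for a constant $K$ that depends only on $d$ and $\delta$.
\end{lemma}

\begin{proof}
Stage $i$ has $4M$ wires of $O(L+\ell_{k(i)})$ points each, and every layer has $O(ML)$ combs of $O(1)$ points each.
Since $\sum_k\ell_k=O(M^{1/\alpha})$, the bound on the size follows.

Let $Z\subset\R^{d-1}$ be the set of all positions.
Let $j\leq j'$ be integers.
For a point $\pos(\omega)/300$ in a given half-open dyadic cube of side $2^{j'}$, the dyadic subcube of side $2^j$ that contains it is determined by the bits $\omega_k$ with $2^j\leq\ell_k<2^{j'}$.
There are at most $\alpha(j'-j)+1$ such bits.
Hence, for all $0<\eps\leq r$, the part of $Z$ in any cube of radius $r$ is covered by $O((r/\eps)^\alpha)$ cubes of radius $\eps$.

To each directed path from layer $0$ to layer $2m$ we associate a $1$-Lipschitz function $f:\R\to\R^{d-1}$, called a \emph{track}.
It starts at the position of the first row of the path.
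In each stage $i$, beginning at $x=X_{i-1}+L+4$, it moves at unit speed to the position of the next row, and at all other times it is constant.
Every $(x,y)\in Q$ satisfies $\|y-f(x)\|_\infty=O(1)$ for some track $f$.
For each fixed $x_0$, the values $f(x_0)$ of all tracks lie in three translates of $Z$, because in any stage a track either stays or moves by one of two opposite vectors.

Let $1\leq\eps\leq r$, and cut a cube of radius $r$ into $O(r/\eps)$ slices $x_0\leq x\leq x_0+\eps$.
By the above, the points of $Q$ in one slice are covered by $O((r/\eps)^\alpha)$ cubes of radius $O(\eps)$.
So an $\eps$-packing in $Q$ has $O((r/\eps)^{\alpha+1})=O((r/\eps)^\delta)$ points in the whole cube.
If $\eps<1$ and $\eps\leq r$, then, as $Q$ is a $1$-packing, the cube contains $O(\max\{1,r\}^\delta)=O((r/\eps)^\delta)$ points of $Q$.
Thus $Q$ is $(\delta,O(1))$-thin.
The map $v\mapsto v+p(v)/R$ changes $\ell_\infty$-distances in $Q$ by a factor of at most $2$, so the same holds for $P$.
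\end{proof}

\section{The lower bound}\label{sec:lower}

We keep the notation of Section \ref{sec:construction}.
Define
\[
\Gamma=\frac h2\sum_e|W_e|+\sum_{\text{literals }\xi_e\geq z}(2h-z)+\sum_{\text{literals }\xi_e\leq z}z,
\]
where each literal is counted once for every clause in which it appears.
Every leg has at least four points, so $\Gamma\leq h|Q|/2$.
We show that $\Psi$ is satisfiable if and only if $\smt(P)\leq\Lambda R+\Gamma$.

\begin{lemma}\label{lem:complete}
If $\Psi$ is satisfiable, then $\smt(P)\leq\Lambda R+\Gamma$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment $\xi$, and consider the links of the true literals.
Every comb has such a link.
All links of the trivial clauses are among them, and these connect all wires, since $\NN_m$ is connected.
So we can choose a set $Y$ of $\tau-1$ links of true literals such that $H=\Z^d[Q\cup Y]$ is a tree with $\Lambda$ edges.

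For every arc $e$, put $\phi(v)=\xi_e\uu_{c(e)}$ if $v$ is a vertex of $W_e$, a link in $Y$ adjacent to $W_e$, or the point $q_1$ adjacent to such a link.
Put $\phi(v)=p(v)$ for all other $v\in Q$.
We draw $H$ by placing each vertex $v$ at $Rv+\phi(v)$, and for $v\in Q$ we join this point to the terminal $Rv+p(v)$.
By Lemma \ref{lem:geometry}(e), the $j$-th coordinate of $\phi$ vanishes at both ends of every edge of direction $j$.
Hence the length of the resulting tree is
\[
\Lambda R+\sum_{vv'\in E(H)}\|\phi(v)-\phi(v')\|_1+\sum_{v\in Q}\|\phi(v)-p(v)\|_1 .
\]

We evaluate the two sums.
The edges of wires and the edges incident to links contribute nothing.
Each pair $w_{2j-1},w_{2j}$ of $W_e$ contributes $\xi_e+(h-\xi_e)=h$.
The leg of a literal $\xi_e\geq z$ contributes $(h-z)+h$ if its link is not in $Y$.
If its link is in $Y$, then the literal is true, and the leg contributes $(\xi_e-z)+(h-\xi_e)+h$, which is the same.
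The leg of a literal $\xi_e\leq z$ contributes $z$ in the first case, and $(z-\xi_e)+\xi_e=z$ in the second.
The total is $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\smt(P)\leq\Lambda R+\Gamma$, then $\Psi$ is satisfiable.
\end{lemma}

\begin{proof}
For $v\in\Z^d$, call $Rv+\{0,\ldots,h\}^d$ the \emph{cell} of $v$, and call $y$ the offset of the point $Rv+y$ of this cell.
By Lemma \ref{lem:hanan}, there is a Steiner tree $T$ for $P$, of length at most $\Lambda R+\Gamma$, in the grid formed by the cells of a large box of $\Z^d$.
This grid has \emph{short} edges, of length $1$, inside the cells.
It has \emph{long} edges, of length $R-h$, between the cells of adjacent lattice points.

We first determine the long edges of $T$.
Since $\Lambda+1\leq2|Q|$, we have
\[
(\Lambda+1)(R-h)\geq\Lambda R+3h|Q|-2h|Q|>\Lambda R+\Gamma .
\]
So $T$ has at most $\Lambda$ long edges, and removing them leaves at most $\Lambda+1$ components.
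The lattice points whose cells meet $T$ form a set $Q\cup Y$, with $Y\cap Q=\emptyset$, that induces a connected graph $H=\Z^d[Q\cup Y]$.
By Lemma \ref{lem:links}, this set has at least $\Lambda+1$ elements.
Therefore equality holds throughout, and we obtain the following.
The set $Y$ consists of links, and $H$ is a tree with $\Lambda$ edges.
The part of $T$ in each visited cell is connected.
Every edge of $H$ corresponds to exactly one long edge of $T$.
In particular, the number of short edges of $T$ is at most
\begin{equation}\label{eq:short}
\Lambda R+\Gamma-\Lambda(R-h)=\Lambda h+\Gamma .
\end{equation}

We next bound the number of short edges from below.
Fix a direction $c$ and a threshold $\theta\in\{\frac12,\frac32,\ldots,h-\frac12\}$.
A short edge has \emph{type} $(c,\theta)$ if it has direction $c$ and the $c$-th offsets of its ends are $\theta\pm\frac12$.
Call a vertex $v$ of $H$ \emph{low} if it is adjacent in $H$ to $v-\uu_c$, or if $v\in Q$ and $p(v)_c<\theta$.
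Call it \emph{high} if it is adjacent in $H$ to $v+\uu_c$, or if $v\in Q$ and $p(v)_c>\theta$.
In the cell of a low vertex, $T$ has a point whose $c$-th offset is below $\theta$, namely the end of a long edge or a terminal.
Likewise, in the cell of a high vertex it has a point whose $c$-th offset is above $\theta$.

A \emph{witness} is a path in $H$, possibly a single vertex, that has no edge of direction $c$ and contains both a low vertex and a high vertex.
The part of $T$ that corresponds to a witness is connected, and its long edges preserve the $c$-th offset.
So it contains a short edge of type $(c,\theta)$.
Vertex-disjoint witnesses give distinct such edges.
We use the following witnesses.
\begin{itemize}
\item[(W1)] The vertex $v$, for every edge $\{v,v+\uu_c\}$ of $H$.
It is high by definition.
If $v\in Q$, then $p(v)_c=0$ by Lemma \ref{lem:geometry}(e), and if $v$ is a link, then it is adjacent to $v-\uu_c$.
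In both cases it is also low.
\item[(W2)] The pairs $w_{2j-1}w_{2j}$ of every wire $W_e$ with $c(e)=c$.
\item[(W3)] For every leg of a literal on an arc $e$ with $c(e)=c$, each of the pairs $q_1q_2$ and $q_3q_4$ for which $\theta$ lies between the $c$-th offsets of its two points.
\end{itemize}
By Lemma \ref{lem:geometry}(e), these witnesses are vertex-disjoint.
Summed over all $c$ and $\theta$, there are $\Lambda h$ witnesses of kind (W1), and $\Gamma$ witnesses of kinds (W2) and (W3).
This already matches \eqref{eq:short}.
Thus for no pair $(c,\theta)$ can there be a larger family of vertex-disjoint witnesses.

Suppose that $Y$ contains the link $s$ of a literal $\xi_e\geq z$ and the link $s'$ of a literal $\xi_e\leq z'$, on the same arc $e$, with $z>z'$.
Let $q_1,q_2$ and $q_1',q_2'$ be the first two points of their legs.
Take $c=c(e)$ and $\theta=z-\frac12$.
Then $q_1,q_2$ have $c$-th offsets $z,h>\theta$, and $q_1',q_2'$ have $c$-th offsets $z',0<\theta$.
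So $q_1$ is high, $q_1'$ is low, and neither of them is used in (W3).
By Lemma \ref{lem:geometry}(e), none of $q_1,q_1',s,s'$ is used in (W1).
By Lemma \ref{lem:geometry}(d), $s$ is adjacent to some $w_{2i-1}$ and $s'$ to some $w_{2j}$, with $i\leq j$.
We replace the $j-i+1$ witnesses $w_{2i-1}w_{2i},\ldots,w_{2j-1}w_{2j}$ by
\[
q_1\,s\,w_{2i-1},\qquad w_{2l}w_{2l+1}\quad(i\leq l<j),\qquad w_{2j}\,s'\,q_1' .
\]
The odd vertices of the wire are low and the even ones are high, so these are $j-i+2$ witnesses.
The new family is still vertex-disjoint, which is a contradiction.

Now let $\xi_e$ be the largest $z$ such that $Y$ contains the link of a literal $\xi_e\geq z$, and let $\xi_e=0$ if there is none.
By the previous paragraph, all literals whose links are in $Y$ are true.
Since $H$ is connected, every comb has a link in $Y$.
Hence $\xi$ satisfies $\Psi$.
\end{proof}

We can now prove our main result.

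\begin{theorem}\label{thm:main}
Let $d\geq3$ be an integer, and let $\delta\in(1,d]$ be a rational number.
Assuming ETH, there exist constants $K$ and $\gamma>0$ such that no algorithm can decide in time
\[
O\left(2^{\gamma\, n^{1-1/\delta}\log n}\right)
\]
whether $\smt(P)\leq t$, given an integer $t$ and a $(\delta,K)$-thin set $P\subset\Z^d$ of $n$ points with coordinates of $O(\log n)$ bits.
In particular, assuming ETH, Rectilinear Steiner Tree in $\R^d$ cannot be solved in time $2^{o(n^{1-1/d}\log n)}$.
\end{theorem}

\begin{proof}
Let $\Phi$ be a sparse formula with at most $N$ variables and at most $N$ clauses.
Let $m$ be the least positive integer such that $Mb\geq N$, where $M=2^m$ and $b=\lceil m/(25\alpha)\rceil$.
Increasing $m$ by one multiplies $Mb$ by at most $4$, so $Mb=O(N)$.
We construct $\Psi$ by Lemma \ref{lem:threshold}, and then $P$ as in Section \ref{sec:construction}.
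By Lemmas \ref{lem:complete} and \ref{lem:sound}, $\Phi$ is satisfiable if and only if $\smt(P)\leq\Lambda R+\Gamma$.

We have $L=4\cdot2^{24b}=O(M^{24/(25\alpha)})$, and hence $mL=O(M^{1/\alpha})$.
By Lemma \ref{lem:size}, $P$ is $(\delta,K)$-thin, and its size $n$ satisfies
\[
M\leq n=O\big(M^{1+1/\alpha}\big)=O\big(M^{\delta/(\delta-1)}\big).
\]
The construction takes time polynomial in $N$, and all coordinates are bounded by a polynomial in $M\leq n$.
Finally,
\[
n^{1-1/\delta}\log n=O(Mm)=O(Mb)=O(N).
\]
An algorithm as in the statement would thus decide $\Phi$ in time $N^{O(1)}+2^{O(\gamma N)}$.
For small enough $\gamma$ this contradicts Lemma \ref{lem:eth}.
The last assertion is the case $\delta=d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB21}
H.~Alkema and M.~de Berg.
Rectilinear Steiner trees in narrow strips.
In \emph{SoCG}, 2021. arXiv:2103.08354.

\bibitem{Benes}
V.~E. Bene\v{s}.
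\emph{Mathematical Theory of Connecting Networks and Telephone Traffic}.
Academic Press, 1965.

\bibitem{BBKK}
M.~de Berg, H.~L. Bodlaender, S.~Kisfaludi-Bak, and S.~Kolay.
An ETH-tight exact algorithm for Euclidean TSP.
In \emph{FOCS}, 2018; \emph{SIAM J. Comput.}, 52(3), 2023. arXiv:1807.06933.

\bibitem{BBKMZ}
M.~de Berg, H.~L. Bodlaender, S.~Kisfaludi-Bak, D.~Marx, and T.~C. van der Zanden.
A framework for exponential-time-hypothesis-tight algorithms and lower bounds in geometric intersection graphs.
\emph{SIAM J. Comput.}, 49(6), 2020.

\bibitem{CDNW}
R.~Curticapean, S.~D\"oring, D.~Neuen, and J.~Wang.
Can you link up with treewidth?
arXiv:2410.02606, 2024.

\bibitem{DW71}
S.~E. Dreyfus and R.~A. Wagner.
The Steiner problem in graphs.
\emph{Networks}, 1(3), 1971.

\bibitem{FLKPS}
F.~V. Fomin, D.~Lokshtanov, S.~Kolay, F.~Panolan, and S.~Saurabh.
Subexponential algorithms for rectilinear Steiner tree and arborescence problems.
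\emph{ACM Trans. Algorithms}, 16(2), 2020.

\bibitem{GJ77}
M.~R. Garey and D.~S. Johnson.
The rectilinear Steiner tree problem is NP-complete.
\emph{SIAM J. Appl. Math.}, 32(4), 1977.

\bibitem{Hanan}
M.~Hanan.
On Steiner's problem with rectilinear distance.
\emph{SIAM J. Appl. Math.}, 14(2), 1966.

\bibitem{HP11}
S.~Har-Peled.
A simple proof of the existence of a planar separator.
arXiv:1105.0103, 2011.

\bibitem{Hwang}
F.~K. Hwang.
On Steiner minimal trees with rectilinear distance.
\emph{SIAM J. Appl. Math.}, 30(1), 1976.

\bibitem{IP01}
R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{J. Comput. Syst. Sci.}, 62(2), 2001.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.}, 63(4), 2001.

\bibitem{KNW}
S.~Kisfaludi-Bak, J.~Nederlof, and K.~W\k{e}grzycki.
A Gap-ETH-tight approximation scheme for Euclidean TSP.
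In \emph{FOCS}, 2021. arXiv:2011.03778.

\bibitem{Leighton}
F.~T. Leighton.
\emph{Introduction to Parallel Algorithms and Architectures: Arrays, Trees, Hypercubes}.
Morgan Kaufmann, 1992.

\bibitem{LR86}
F.~T. Leighton and A.~L. Rosenberg.
Three-dimensional circuit layouts.
\emph{SIAM J. Comput.}, 15(3), 1986.

\bibitem{Marx10}
D.~Marx.
Can you beat treewidth?
\emph{Theory of Computing}, 6, 2010.

\bibitem{MS14}
D.~Marx and A.~Sidiropoulos.
The limited blessing of low dimensionality: when $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems.
In \emph{SoCG}, 2014.

\bibitem{RS98}
S.~B. Rao and W.~D. Smith.
Approximating geometrical graphs via ``spanners'' and ``banyans''.
In \emph{STOC}, 1998.

\bibitem{SSS18}
A.~Sidiropoulos, K.~Singhal, and V.~Sridhar.
Fractal dimension and lower bounds for geometric problems.
In \emph{SoCG}, 2018. arXiv:1712.04595.

\bibitem{SS17}
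A.~Sidiropoulos and V.~Sridhar.
Algorithmic interpretations of fractal dimension.
In \emph{SoCG}, 2017. arXiv:1703.09324.

\bibitem{SW98}
W.~D. Smith and N.~C. Wormald.
Geometric separator theorems and applications.
In \emph{FOCS}, 1998.

\bibitem{Snyder}
T.~L. Snyder.
On the exact location of Steiner points in general dimension.
\emph{SIAM J. Comput.}, 21(1), 1992.

\end{thebibliography}

\end{document}
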